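# PACE: Exact Industrial Shift Scheduling for Production Lines of Any Length

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we design a classical algorithm for volume-constrained industrial shift scheduling, called PACE, and prove that it is exact. The quantum algorithm QISS needs on the order of $4^n$ Grover rotations to schedule two shops for $n$ days. For a serial line with any number of shops and arbitrary shift lengths, we give the optimal cost in closed form and construct an optimal schedule. This requires that every buffer reach an explicit threshold, together with conditions that hold on all long horizons when the target rate is below the capacity of the line. The threshold is sharp: lowering it by one unit makes the optimal cost coNP-hard to compute. For the model treated by QISS, the optimum is $2\lceil 7.6n\rceil-5$ for every $n\ge3$. Without any of these conditions, every fixed plant can still be solved in time polynomial in $\log n$.

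## 1. Introduction

A vehicle passes through a sequence of shops, with limited storage between them. The manufacturer chooses each shop's daily working hours from a short list of permitted shifts. The aim is to meet a production target at the lowest labor cost without overfilling the storage. With $m$ shops, $q$ shifts and $n$ days, there are $N=q^{mn}$ schedules.

Krol et al. [1] formalized this problem and gave an exact quantum algorithm, QISS, for two shops. It uses $O(\sqrt N)$ Grover rotations, and we know of no faster exact method published for the problem. They left open whether dynamic programming applies, how to treat larger plants, and whether their lower bound on the cost can be tightened.

Dynamic programming does apply, but it tracks the contents of all buffers together and is therefore exponential in $m$. Our main result avoids exponential dependence on both $m$ and $n$. All shops follow one common production pace, which lets each shop be scheduled separately. A short, specially chosen stretch of this pace then allows every shop to finish on exactly its cheapest possible total.

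This work makes three contributions:

- We give the optimal cost and an optimal schedule for serial lines of any length, under explicit conditions on the buffers and the target (Theorem 1). The cost is computed in time polynomial in the bit length of the input.
- We show that the buffer condition is sharp to a single unit, and that some spare capacity is necessary (Theorem 2).
- We solve the model of [1] for every horizon (Proposition 2), and give polynomial algorithms for fixed plants that need none of our conditions (Proposition 3).

Section 2 reviews the problem and earlier methods. Section 3 constructs and validates PACE, and Section 4 concludes. The appendices contain the hardness proof and the treatment of general plants.

## 2. Background

### 2.1 Industrial setting

Industrial instances have about ten production steps and 300 working days [1]. Their buffers are small. The BMW line studied in [3] stores 500 and 700 bodies between stages and makes about thirty thousand cars a month. A useful exact method should therefore not require several days of storage. Our threshold depends on the gaps between permitted shifts and on how unbalanced the line is. For the model of [1] it is 7 units, whereas the body shop can make 10 units a day.

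### 2.2 Heuristics and quantum search

Simulated annealing, genetic algorithms and tensor-network methods have been applied to this problem and its relatives [1], [3], without general guarantees of optimality. QISS instead applies Grover's adaptive search to all schedules. The resource study [2] estimates that scheduling 20 days this way would take months even with error-free qubits. Quantum algorithms that beat Grover search are known for related knapsack-type problems [4], [5], but they remain exponential.

### 2.3 Related classical techniques

Dynamic programming over cumulative production is standard in lot sizing [6], [7]. Our rule for following the pace is a form of the echelon-stock policy of Clark and Scarf [8].

When each shop has only one nonzero shift, a line without idling resembles a synchronous dataflow graph, or weighted event graph. Buffer bounds built from the sum of two adjacent batch sizes are familiar there [9], [10]. Best et al. [11] study the complexity of the closely related liveness problem for weighted rings. Our hardness proof uses the Chinese remainder encoding of Stockmeyer and Meyer [12].

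The mixing words of Section 3.5 are analogous to positive products in a primitive set of matrices [13]. The new step is to construct one such word for all shops within the available buffer space. This is what makes following a pace exactly optimal.

## 3. Algorithm design and validation

We first state the model and the main result (Section 3.1). We then describe each shop by its lead over a common pace (Section 3.2). Keeping each lead in a small window satisfies all buffer constraints (Section 3.3), and this can be done both forward and backward in time (Section 3.4). A mixing word joins a forward schedule to a backward one (Section 3.5). Algorithm 1 gives the outline, and Section 3.6 specifies it fully.

> **Algorithm 1: PACE**
>
> 1. Schedule a ramp-up forward in time from the initial buffer contents.
> 2. Construct a word of daily pace increments that is mixing for every shop.
> 3. Schedule the main run backward in time from each shop's cheapest possible total.
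> 4. Place the word between these two parts, and let each shop choose shifts that connect them.
> 5. Close all shops on the remaining days.

### 3.1 Model for shift scheduling

We use the model of [1] with arbitrary data and $m$ shops in series.

- Shop $j$ has a *menu* $A_j$ of at most $q$ nonnegative integers, containing $0$ and at least one positive number. A shift is measured by the number of units it can process.
- A schedule assigns a shift $s_j(t)\in A_j$ to each shop on each day $t=1,\dots,n$. Its cost is $\sum_j c_j\sum_t s_j(t)$, where $c_j\ge0$.
- Buffer $j<m$ lies between shops $j$ and $j+1$. It has integer capacity $K_j$ and initial content $B_j(0)=b_j\in\{0,\dots,K_j\}$.

A shop that runs out of input stands idle but is still paid. The units actually processed are thus $p_1(t)=s_1(t)$ and

$$
p_{j+1}(t)=\min\{s_{j+1}(t),\,B_j(t-1)+p_j(t)\},
$$

and the buffers evolve as $B_j(t)=B_j(t-1)+p_j(t)-p_{j+1}(t)$. A schedule is *valid* if $B_j(t)\le K_j$ for all $j,t$ and the volume $\sum_t p_m(t)$ lies between given integers $V_-$ and $V_+$.

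A *gap* of a menu is the difference between two consecutive elements. Define

$$
h=\min_j\max A_j,\qquad g_j=\gcd A_j,\qquad \beta_j=\sum_{i=j}^{m-1}b_i,
$$

$$
w_j=\max\{\text{largest gap of }A_j,\ \max A_j-h+1\},\qquad D=3\sum_j w_j^2 .
$$

Here $h$ is the daily capacity of the line, and $\beta_j$ is the initial stock downstream of shop $j$.

**Theorem 1.** *Suppose that*

- **(H1)** $K_j\ge w_j+w_{j+1}-2$ *for all $j<m$;*
- **(H2)** $\beta_1+hD\le V_-\le h(n-D)$*;*
- **(H3)** $V_+-V_-\ge\min_j g_j-1$*.*

*Then a valid schedule exists, and the optimal cost is*

$$
C^*=\sum_{j=1}^m c_j\,g_j\left\lceil\frac{V_--\beta_j}{g_j}\right\rceil. \tag{1}
$$

*PACE writes out an optimal schedule in $O\big(mq(n+D\max_jw_j)\big)$ arithmetic operations.*

For a fixed line, a fixed positive target rate below $h$ and a fixed percentage tolerance, (H2) and (H3) hold for all large $n$. The constant $D$ is conservative, as Section 3.8 shows.

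When all $g_j=1$, formula (1) is the volume lower bound from the appendix of [1], extended to $m$ shops. Its authors considered equality unlikely in more complex plants. Theorem 1 shows that, after rounding, equality holds for these serial lines.

### 3.2 Data encoding

Define the *planned* and *actual positions* of shop $j$ by

$$
X_j(t)=\beta_j+\sum_{t'\le t}s_j(t'),\qquad \hat X_j(t)=\beta_j+\sum_{t'\le t}p_j(t').
$$

Then $\hat X_j\le X_j$, the buffer content is $B_j=\hat X_j-\hat X_{j+1}\ge0$, and the volume is $\hat X_m(n)$. The dynamics become $\hat X_1=X_1$ and

$$
\hat X_{j+1}(t)=\min\{\hat X_{j+1}(t-1)+s_{j+1}(t),\ \hat X_j(t)\}. \tag{2}
$$

Every valid schedule has $X_j(n)\ge\hat X_j(n)\ge\hat X_m(n)\ge V_-$. Since $g_j$ divides $X_j(n)-\beta_j$, it follows that

$$
X_j(n)\ge Z_j:=\beta_j+g_j\left\lceil\frac{V_--\beta_j}{g_j}\right\rceil .
$$

Hence $C^*$ is a lower bound for every instance. It remains to find a valid schedule with $X_j(n)=Z_j$ for all $j$. Note that $V_-\le Z_j\le V_-+g_j-1$.

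A *pace* is an integer sequence $R(t)$ whose daily increments lie in $\{0,\dots,h\}$. The *lead* of shop $j$ is

$$
e_j(t)=X_j(t)-R(t)-o_j,\qquad\text{where } o_j=\sum_{i>j}(w_i-1).
$$

On a day with pace increment $r$, shift $a$ changes the lead from $e$ to $e+a-r$.

### 3.3 Constraint checking

The buffer constraints couple neighboring shops. The next lemma replaces them by a separate condition on each shop.

**Lemma 1.** *Assume (H1) and (H3). Suppose that $X_j(n)=Z_j$ for all $j$, and that for all $j$ and $t$*

$$
\big(e_j(t)\ge0\ \text{ or }\ X_j(t)=Z_j\big)\quad\text{and}\quad\big(e_j(t)\le w_j-1\ \text{ or }\ X_j(t)=\beta_j\big). \tag{3}
$$

*Then the schedule is valid and costs $C^*$.*

*Proof.* We first show that on every day

$$
0\le X_j-\min\{X_{j+1},V_-\}\le K_j. \tag{4}
$$

We use the identity $X_j-X_{j+1}=e_j-e_{j+1}+w_{j+1}-1$.

The left inequality is clear if $X_j=Z_j$, since $Z_j\ge V_-$. It is also clear if $X_{j+1}=\beta_{j+1}$, since $X_j\ge\beta_j\ge\beta_{j+1}$. Otherwise (3) gives $e_j\ge0$ and $e_{j+1}\le w_{j+1}-1$, so $X_j\ge X_{j+1}$.

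For the right inequality, first let $X_{j+1}\ge V_-$. The difference is then at most $Z_j-V_-\le g_j-1\le w_j-1\le K_j$. Now let $X_{j+1}<V_-$, so that $e_{j+1}\ge0$ by (3). If $X_j=\beta_j$, the difference is at most $b_j\le K_j$. Otherwise $e_j\le w_j-1$, and it is at most $w_j+w_{j+1}-2\le K_j$.

Next, $\hat X_j(t)\ge\min\{X_j(t),V_-\}$ by induction on $t$ and then on $j$. Indeed, both terms in (2) are at least $\min\{X_{j+1}(t),V_-\}$. For the first this follows from the induction hypothesis, and for the second from the hypothesis together with the left side of (4).

The right side of (4) now gives $B_j=\hat X_j-\hat X_{j+1}\le K_j$. Finally,

$$
V_-\le\hat X_m(n)\le\min_jZ_j\le V_-+\min_jg_j-1\le V_+ .
$$

The cost is $\sum_jc_j(Z_j-\beta_j)=C^*$. ∎

### 3.4 Scheduling a single day

Fix a shop and drop its index. Call a shift *low* if it is no larger than the smallest shift that is at least $h$. Let $\gamma$ be the largest gap between consecutive low shifts, and put $I=\{0,\dots,\gamma-1\}$. Then $g$ divides $\gamma$, and $\gamma\le w$.

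**Lemma 2.** *Let $0\le r\le h$.*

1. *If $e\ge0$ and $e-r<\gamma$, some low shift $a$ gives $e+a-r\in I$.*
2. *If $e'<\gamma$ and $e'+r\ge0$, some low shift $a$ gives $e'+r-a\in I$.*

*Proof.* Consider $\gamma$ consecutive integers that meet $\{0,\dots,h\}$. They contain a low shift, since otherwise they would lie strictly between two consecutive low shifts, where there are fewer than $\gamma$ integers. Apply this to the intervals $[r-e,\ r-e+\gamma-1]$ and $[e'+r-\gamma+1,\ e'+r]$. ∎

This gives two scheduling rules.

- **Forward rule.** Given a lead $e\ge0$ before the day, take shift $0$ if $e-r\ge\gamma$. Otherwise use part 1.
- **Backward rule.** Given a lead $e'<\gamma$ after the day, take shift $0$ if $e'+r<0$. Otherwise use part 2.

Under either rule, a lead that has entered $I$ stays in $I$.

### 3.5 Mixing words

The forward rule does not control where a shop finishes, and the backward rule does not control where it starts. We connect them by choosing the pace suitably.

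A *word* is a finite sequence of pace increments, called *letters*. Fix a starting lead $e_0\in I$ and a word $u$ with sum $G$. Let $S(u)$ be the set of leads in $I$ that the shop can reach at the end of $u$ while keeping its lead in $[0,w-1]$. By the forward rule,

$$
\emptyset\ne S(u)\subseteq\{e\in I:\ e\equiv e_0-G\pmod g\}.
$$

Call $u$ *mixing* if this inclusion is an equality. By the backward rule, every extension of a mixing word is mixing.

**Lemma 3.** *Every word can be extended to a mixing word by at most $2w^2$ letters.*

*Proof.* Since $|I|\le w$, it suffices to extend a non-mixing word $u$ by fewer than $2w$ letters so that the reachable set gains an element. Write $S=S(u)$ and identify $I$ with $\mathbb Z_\gamma$.

We can first rotate $S$ as we like. Let $a_*$ and $a_*+\gamma$ be consecutive low shifts. The letter $a_*+1\le h$ takes each $e\ge1$ to $e-1$ using shift $a_*$, and takes $0$ to $\gamma-1$ using shift $a_*+\gamma$. Any cyclic translate of $S$ is therefore reachable with at most $\gamma-1$ letters.

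*Case 1: there are consecutive low shifts $a,a+\delta$ and some $e\in S$ with $e+\delta\notin S$ in $\mathbb Z_\gamma$.*

Rotate so that $e=\gamma-\delta$. Then $0\notin S$. Append the letter $a+1$. Shift $a$ takes $S$ to $S-1\subseteq\{0,\dots,\gamma-2\}$, and shift $a+\delta$ takes $e$ to the additional lead $\gamma-1$.

*Case 2: $S$ is invariant under every gap between consecutive low shifts.*

Then $S+a=S$ for every low shift $a$. For any letter $r$, each $e'\in S-r$ has a predecessor $e'+r-a\in I$ with $a$ low, by Lemma 2. This predecessor lies in $S$. Thus all of $S-r$ is reachable after the letter $r$, and this set has the same invariance.

The menu generates the subgroup $g\mathbb Z_\gamma$, and $S$ is a nonempty proper subset of one of its cosets. So there are $e\in S$ and $a\in A$ with $e+a\notin S$. This shift is not low, and hence $a>h$. Rotate so that $e=0$, and append the letter $h$ followed by $a-h$ letters equal to $1$.

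These letters sum to $a$, so all of $S-a$ is reachable after them. This set does not contain $0$. The lead $0$ is also reachable: from $0$, shift $a$ leads to $a-h\le w-1$, and resting on the following $a-h$ days returns the lead to $0$.

In both cases at most $(\gamma-1)+1+(w-1)<2w$ letters were appended. ∎

Apply Lemma 3 to the shops one after another, each time extending the same word. Extensions preserve mixing, so we obtain one word of length at most $2\sum_jw_j^2$ that is mixing for all shops.

### 3.6 Completed schedule

**Proposition 1.** *Assume (H1) and (H3). Let $u$ be a word of length $\ell$ and sum $G$ that is mixing for every shop, starting from its lead after the ramp-up defined below. If*

$$
\beta_1+o_1+G\le V_-\le h(n-\ell-1)+G-o_1, \tag{5}
$$

*then PACE returns a valid schedule of cost $C^*$.*

*Proof.* In the ramp-up and the main run, the pace rises by $h$ each day, except for a possibly smaller last increment.

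*Ramp-up.* The pace rises from $-o_1$ to $\beta_1$. The initial leads $\beta_j+o_1-o_j$ are nonnegative, and each shop follows the forward rule. While its lead is at least $\gamma_j$, the shop has not worked, so $X_j=\beta_j$. Thus (3) holds. At the end every lead lies in $I_j$, because a shop that has not worked has lead $\beta_j-\beta_1-o_j\le0$.

*Main run.* The pace rises from $\beta_1+G$ to $V_-$. We set the final positions to $Z_j$ and apply the backward rule. This is allowed because the final leads satisfy $Z_j-V_--o_j\le g_j-1<\gamma_j$. While its lead is negative, the shop does no later work, so $X_j=Z_j$. Thus (3) holds. At the start of the run every lead lies in $I_j$, because a shop with no work in the run has lead $Z_j-\beta_1-G-o_j\ge0$ by (5).

*Connection.* Both $X_j$ after the ramp-up and $X_j$ before the main run are congruent to $\beta_j$ modulo $g_j$. The second lead is therefore congruent to the first minus $G$. Since $u$ is mixing, the shop can pass from one to the other during $u$ with its lead in $[0,w_j-1]$.

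The three parts take

$$
\left\lceil\frac{\beta_1+o_1}{h}\right\rceil+\ell+\left\lceil\frac{V_--\beta_1-G}{h}\right\rceil\le\left\lceil\frac{V_-+o_1-G}{h}\right\rceil+\ell+1\le n
$$

days, by (5). On the remaining days all shifts and pace increments are zero. Lemma 1 now applies. ∎

*Proof of Theorem 1.* The word from Section 3.5 has $\ell\le2\sum_jw_j^2$ and $0\le G\le h\ell$. Also $o_1+1\le\sum_jw_j^2$, so $\ell+o_1+1\le D$. Hence (H2) implies (5), and Proposition 1 attains the lower bound of Section 3.2.

The forward and backward rules take $O(q)$ operations per shop and day. Maintaining the reachable leads of shop $j$, with predecessors, takes $O(qw_j)$ operations per letter. Finding each extension in Lemma 3 also takes $O(qw_j)$. Summing gives the stated bound. ∎

Theorem 1 also covers two variants discussed in [1]. A shop may stand idle when its output buffer would overflow: the lower bound still holds, and our schedule never triggers this rule. A stage may also consist of parallel shops that share their buffers, product and unit cost. It then acts as one shop whose menu is the sumset of theirs.

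### 3.7 The simplified model

The model of [1] has body menu $\{0,5,8,10\}$, paint menu $\{0,4,7,9\}$, unit costs, $b_1=5$ and $K_1=10$. Its corridor is $V_-=\lceil7.6n\rceil$, $V_+=\lfloor8.4n\rfloor$. Here $h=9$, $w_1=5$ and $w_2=4$, so (H1) asks only for $K_1\ge7$. For this model we can settle the short horizons as well.

**Proposition 2.** *The simplified model is infeasible for $n=1$. Its optimal cost is $29$ for $n=2$, and $2\lceil7.6n\rceil-5$ for every $n\ge3$.*

*Proof.* Each schedule in Table 1 starts with 5 units in the buffer and has no idle time.

**Table 1.** Schedules for the simplified model.

| Days | (Body, paint) shifts | Buffer after each day | Volume |
|---|---|---|---|
| Block | (10,9) (10,9) (8,9) (5,7) (5,4) | 6, 7, 6, 4, 5 | 38 |
| 2 | (8,9) (5,7) | 4, 2 | 16 |
| 3 | (10,9) (8,7) (0,7) | 6, 7, 0 | 23 |
| 4 | (10,9) (8,9) (8,9) (0,4) | 6, 5, 4, 0 | 31 |
| 5 | (10,9) (10,9) (8,9) (5,7) (0,4) | 6, 7, 6, 4, 0 | 38 |
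| 6 | (10,9) (10,9) (8,7) (8,7) (5,7) (0,7) | 6, 7, 8, 9, 7, 0 | 46 |
| 7 | (10,9) (10,9) (8,9) (8,9) (8,9) (5,9) (0,0) | 6, 7, 6, 5, 4, 0, 0 | 54 |

For $n=5k+r$ with $3\le r\le7$, use $k$ blocks followed by row $r$. The volume is $38k+\lceil7.6r\rceil=V_-$ and the buffer ends empty. The cost is therefore $2V_--5=C^*$.

For $n=2$, the paint shop needs at least 16 hours and the body shop at least 11. Two body shifts cannot total 11 or 12, so the cost 29 of row 2 is optimal. For $n=1$, the volume $\min\{s_2,5+s_1\}$ never equals the required 8. ∎

At $n=365$ this gives 5543, the value reached by simulated annealing in [1].

### 3.8 Extending to multiple shops

**Corollary 1.** *Consider $m$ shops in series, each with the body or the paint menu, and at least one with the paint menu. Let the costs, the corridor and every buffer be as in Section 3.7. For all $n\ge3m+9$, the optimal cost is*

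$$
m\lceil7.6n\rceil-\tfrac52\,m(m-1).
$$

*Proof.* Conditions (H1) and (H3) hold. We show that the word $(8,8,6,8,8)$ is mixing for both menus from every starting lead.

For the body menu, $I=\mathbb Z_5$. The letter 8 takes $S$ to $S\cup(S+2)$, which is larger unless $S=I$. The letter 6 allows a rotation by $-1$. Four letters 8 therefore suffice.

For the paint menu, $I=\{0,1,2,3\}$. The letter 8 allows steps $\pm1$, and the letter 6 allows steps $-2,+1,+3$. After $(8,8)$ the reachable set is $\{0,2\}$ or $\{1,3\}$. The letter 6 turns it into $\{0,1,3\}$ or $\{1,2\}$. Two more letters 8 turn either set into $I$.

Thus $\ell=5$ and $G=38$. Since $\beta_1=5(m-1)$ and $o_1\le4(m-1)$, condition (5) follows from $9m+29\le7.6n\le9n-4m-12$. This holds for $n\ge3m+9$. ∎

For ten shops and 365 days, the optimum is 27,515. This instance has $4^{3650}$ schedules and $11^9$ combinations of buffer contents.

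### 3.9 Validating the conditions

Neither the buffer threshold nor the spare capacity can be dispensed with.

**Theorem 2.** *Let menus and buffer data be written in unary, and $n,V_-,V_+$ in binary. It is coNP-hard to decide whether a valid schedule of cost $C^*$ exists, even with two-element menus and unit costs, in each of these cases:*

- **(a)** *(H2) and (H3) hold, and $K_j\ge w_j+w_{j+1}-3$ for all $j$;*
- **(b)** *(H1) and (H3) hold, and $\beta_1+hD\le V_-\le hn$.*

The proof is in Appendix A. In either case, the optimal cost cannot be computed in polynomial time unless $\mathrm P=\mathrm{NP}$. It cannot be computed in bounded-error quantum polynomial time unless $\mathrm{NP}\subseteq\mathrm{BQP}$. Appendix B shows that this hardness requires a growing number of shops.

## 4. Conclusion and future work

PACE schedules serial lines of any length optimally, once the buffers reach a sharp threshold and the target satisfies (H2) and (H3). For the two-shop model of QISS, a closed formula replaces $O(4^n)$ Grover rotations. That model therefore offers no asymptotic quantum advantage, and the formulas give exact reference values for testing heuristics at industrial size.

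Two questions remain open. First, Theorem 2 uses a horizon written in binary, so it does not exclude an algorithm polynomial in $n$ itself below the threshold. Second, Theorem 1 uses costs proportional to scheduled hours, as in [1]. Overtime premiums and several vehicle types are covered only by Appendix B, whose running time is exponential in the number of shops.

## Appendix A. Analysis of the threshold

This appendix proves Theorem 2 by a reduction from *simultaneous incongruences* [12]. The input is a list of pairs $(a,d)$ with $0\le a<d$. The question is whether some integer $x$ satisfies $x\not\equiv a\pmod d$ for every pair.

This is NP-hard even for odd moduli written in unary. Given a 3-CNF formula, assign the first odd primes to its variables, and call a variable true when its prime divides $x$. For each clause, forbid the falsifying residues modulo the product of its primes.

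We construct a line that attains $C^*$ exactly when the incongruences have no solution.

### A.1 Structure of the line

Put $E=1+\sum_{(a,d)}(a+d-1)$, and fix a prime $M$ with $2E<M\le4E$. Below, each occurrence of $P$ denotes a new prime larger than $2E$ and different from $M$. These primes and $M$ are coprime to every modulus $d$.

The shops are numbered $0,\dots,L$. Shop $i$ has menu $\{0,k_i\}$ and, for $i\ge1$, a label $\sigma_i$. We set $k_0=1$ and list the remaining pairs $(k_i,\sigma_i)$ in order:

1. An *anchor* $(M,0)$.
2. For each pair $(a,d)$: first $a+d-1$ shops $(P,-1)$, then a *tester* $(dP,0)$, then an anchor $(M,a+1)$.
3. One shop $(P,-1)$, followed by $(1,0)$.

Section A.3 inserts *fillers* $(P,0)$ directly before anchors and testers. Lemmas 4 and 5 hold with any such fillers present.

Exactly $E$ labels equal $-1$, and all others are nonnegative. Also $k_i>2E$ for $0<i<L$, and $\sigma_i>-\min\{k_{i-1},k_i\}$. The line has $h=1$ and $w_i=g_i=k_i$.

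Write $\lceil y\rceil_i$ for the least multiple of $k_i$ that is at least $y$. Starting from $y_0=t$, set $y_i=\lceil y_{i-1}+\sigma_i\rceil_i$, and define $F(t)=y_L$. The map $F$ is nondecreasing. With $Q=\operatorname{lcm}_ik_i$, it satisfies $F(t+Q)=F(t)+Q$.

**Lemma 4.** *If the incongruences have no solution, then $F(t)\ge t$ for all $t$. If they have one, then $F(x)=x-1$ for some $0\le x<Q$.*

*Proof.* Suppose the anchor before the group for $(a,d)$ has value $x$. The tester then has a value $y\ge x-(a+d-1)$ that is divisible by $d$. The next anchor has a value of at least $y+a+1>x-M$. This value is a multiple of $M$, so it is at least $x$. If it equals $x$, then $a+1\le x-y\le a+d-1$, and so $x\not\equiv a\pmod d$.

The first anchor has value at least $t$. If $F(t)<t$, the last anchor has value at most $t$. All anchors then have value $t$, and $t$ is a solution.

Conversely, let $x_0$ be a solution. For each pair, choose $\delta\equiv x_0\pmod d$ with $a+1\le\delta\le a+d-1$. For an integer $x$ still to be chosen, prescribe these values:

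- $x$ at shop $0$ and at all anchors;
- $x-1,\dots,x-(a+d-1)$ at the shops $(P,-1)$ of a group, and $x-\delta$ at its tester;
- the preceding value at each filler;
- $x-1$ at the last two shops.

Require $M\mid x$, and $x\equiv x_0$ modulo every $d$. Making each prescribed value divisible by its $k_i$ then imposes one further congruence for each prime $P$. The Chinese remainder theorem gives such an $x$ with $0\le x<Q$. Each prescribed value lies in $[y_{i-1}+\sigma_i,\ y_{i-1}+\sigma_i+k_i)$, so by induction it equals $y_i$. Hence $F(x)=x-1$. ∎

### A.2 Running at full rate

For a vector $Y$ with $k_i\mid Y_i$, consider the constraints

$$
Y_i-Y_{i-1}\le k_i-1+\sigma_i,\quad\text{equivalently}\quad Y_i\le\lceil Y_{i-1}+\sigma_i\rceil_i, \tag{6}
$$

$$
Y_{i-1}-Y_i\le k_{i-1}-1,\quad\text{equivalently}\quad Y_{i-1}\le\lceil Y_i\rceil_{i-1}. \tag{7}
$$

**Lemma 5.** *Suppose $F(t)\ge t$ for all $t$. Then there are vectors $Y(t)$, $t\ge0$, that satisfy (6) and (7), with $Y(0)=0$, $Y_0(t)=Y_L(t)=t$ and $Y_i(t)-Y_i(t-1)\in\{0,k_i\}$.*

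*Proof.* For fixed $t$, put $T_0=U_L=t$ and

$$
T_i=\lceil\min\{t+E,\ T_{i-1}+\sigma_i\}\rceil_i,\qquad U_{i-1}=\lceil\min\{t+E,\ U_i\}\rceil_{i-1}.
$$

Let $Y_i=\min\{T_i,U_i\}$. We have $T_i\ge t-E$ and $U_i\ge t$, and both are at most $\lceil t+E\rceil_i$.

Constraint (6) is immediate if $Y_{i-1}=T_{i-1}$. Otherwise $U_{i-1}<\lceil t+E\rceil_{i-1}$, which forces $Y_{i-1}=U_{i-1}\ge U_i$. Since $\sigma_i>-k_i$, we get $\lceil Y_{i-1}+\sigma_i\rceil_i\ge U_i\ge Y_i$.

Constraint (7) is immediate if $Y_i=U_i$ or $Y_i\ge t+E$. Otherwise $Y_i=T_i\ge T_{i-1}+\sigma_i>T_{i-1}-k_{i-1}$. Hence $\lceil Y_i\rceil_{i-1}\ge T_{i-1}\ge Y_{i-1}$.

If the cap $t+E$ is never used in the recursion for $T$, then $T_L=F(t)\ge t$. If it is used, the value drops by at most $E$ after its last use, so again $T_L\ge t$. Thus $Y_L=t$, and clearly $Y_0=t$.

For $0<i<L$, the value $Y_i(t)$ is a multiple of $k_i$, is nondecreasing in $t$, and lies in $[t-E,\ t+E+k_i-1]$. Its daily increment is at most $2E+k_i<2k_i$, so it is $0$ or $k_i$. At $t=0$ we have $-k_i<Y_i\le U_i=0$, so $Y_i=0$. ∎

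### A.3 Buffers and target

Buffer $i$ now lies between shops $i-1$ and $i$. The two parts of Theorem 2 use opposite directions of flow.

| Case | Flow | Initial content $b_i$ | Capacity | Horizon $n$ |
|---|---|---|---|---|
| (a) | from $L$ to $0$ | $k_{i-1}-1$ | $k_{i-1}+k_i-2+\sigma_i$ | $V+D$ |
| (b) | from $0$ to $L$ | $k_i-1+\sigma_i$ | $k_{i-1}+k_i-1+\sigma_i$ | $V$ |

Let $Y$ be the vector of cumulative outputs of a schedule without idling. In case (a), the buffer constraints are exactly (6) and (7). In case (b), nonnegativity of the buffers is (6), and (7) implies the capacity constraints.

Put $\pi_i=b_1+\dots+b_i$. The stock downstream of shop $i$ is $\beta_i=\pi_i$ in case (a), and $\beta_i=\pi_L-\pi_i$ in case (b). We want a target $V$ with $V\equiv\beta_i\pmod{k_i}$ for all $i$.

In both cases, a filler $P$ placed directly before a shop raises that shop's value of $\pi$ by $P-1$ and leaves earlier values unchanged. Work upward from shop $0$. Before each anchor, insert fewer than $M$ fillers with $P\equiv2\pmod M$ so that its $\pi$ is divisible by $M$. Before each tester, do the same modulo its $d$.

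These primes can be chosen polynomially bounded. Linnik's theorem [14] states that every coprime residue class modulo $\mu$ contains a prime of size $\mu^{O(1)}$. Let $\mu$ be odd and take a prime $\rho>\max\{\mu,J\}$ of polynomial size. The classes that are $2$ modulo $\mu$ and $1,\dots,J$ modulo $\rho$ then give $J$ distinct primes congruent to $2$ modulo $\mu$. One of them is usable once $J$ exceeds $2E$ plus the number of primes already chosen. Only polynomially many primes are needed, so a direct search finds them in polynomial time.

The Chinese remainder theorem now gives $z$ with $z\equiv\pi_i\pmod{k_i}$ for all $i$. Let $V$ be the least integer with $V\ge\pi_L+(D+2)Q$ that is congruent modulo $Q$ to $z$ in case (a), or to $\pi_L-z$ in case (b). Set $V_-=V_+=V$ and all costs to 1. The instance satisfies the conditions of the corresponding case of Theorem 2, and $C^*=\sum_i(V-\beta_i)$.

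### A.4 Proof of Theorem 2

*Suppose the incongruences have no solution.* Take $Y$ from Lemmas 4 and 5, and set $X_i(t)=\min\{\beta_i+Y_i(t),V\}$. Since $V\equiv\beta_i\pmod{k_i}$, all increments are $0$ or $k_i$. Truncating at a common value keeps every buffer content nonnegative and does not increase it. The output shop reaches $V$ on day $V$, and then all positions equal $V$. This schedule is valid and costs $C^*$.

*Suppose the incongruences have a solution.* Take $x$ from Lemma 4, and assume that a valid schedule costs $C^*$. Each shop must process at least $V-\beta_i$ units, so no shop is ever idle. The cumulative outputs therefore satisfy (6), which gives $Y_L\le F(Y_0)$ on every day.

In case (b), $Y_L(x)\le F(x)=x-1$. Shop $L$ makes at most one unit a day, so it cannot reach $V$ by day $V$.

In case (a), constraint (7) also holds. For every integer $\lambda\ge0$, the inequality $Y_L\le\lambda Q$ therefore implies $Y_0\le\lambda Q$. We claim that $Y_0\le\lambda Q$ on day $\lambda(Q+1)$, whenever that day is within the horizon. This holds for $\lambda=0$.

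Suppose it holds for $\lambda$. After $x$ more days, $Y_0\le\lambda Q+x$, and so $Y_L\le\lambda Q+x-1$. After another $Q-x+1$ days, $Y_L\le(\lambda+1)Q$, and so $Y_0\le(\lambda+1)Q$. This proves the claim.

Day $(D+1)(Q+1)$ lies within the horizon $V+D$. By that day, shop $0$ has rested at least $D+1$ times. Its total output is thus at most $V-1$, a contradiction. ∎

## Appendix B. Beyond the conditions of Theorem 1

This appendix applies standard techniques [6], [7], [15] to the instances that Theorem 1 does not cover.

A general plant can be described by a directed multigraph with $\nu$ vertices. The vertices are the buffer states, and the edges are the admissible choices for one day. Each edge has a nonnegative cost and an output in $\{0,\dots,H\}^\tau$, where $\tau$ is the number of vehicle types and $H\ge1$. A valid schedule is a walk of length $n$ from the initial state whose total output lies in a given box.

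**Proposition 3.**

1. *For fixed $m$ and $q$, every instance of the model in Section 3.1 can be solved in a number of arithmetic operations polynomial in $n$, whatever the sizes of the data.*
2. *For fixed $\tau$, the optimal cost of a general plant and a compressed optimal schedule can be found in time polynomial in the size of the graph, $H$, $\log n$ and the bit length of the other data.*

*Proof.* For part 1, induction on (2) shows that each $\hat X_j(t)$ equals some $\beta_i$ plus a sum of at most $t$ menu entries. It therefore takes at most $m(n+1)^{mq}$ values. The vector $\hat X(t)$ determines the buffers and the volume so far. It suffices to keep, for each day, the cheapest way to reach each such vector without overflow.

For part 2, cut an optimal walk at the first visit to each vertex. Delete simple cycles from each piece until it is a path. The remaining walk has fewer than $\nu^2$ edges and visits the same vertices, so the deleted cycles can be reinserted with any multiplicities.

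Among deleted cycles with the same length and output, keep one of least cost. At most $\Theta=\nu(\nu H+1)^\tau$ cycles remain. Among the cheapest multiplicity vectors that restore the original length and output, choose the lexicographically smallest, $\xi$.

Put $\Lambda=(\tau+1)!\,(\nu H)^{\tau+1}$. By Cramer's rule, any $\tau+2$ length-output vectors have a nonzero integer dependency $\zeta$ with $\|\zeta\|_\infty\le\Lambda$. If $\tau+2$ multiplicities were at least $\Lambda$, then $\xi+\zeta$ and $\xi-\zeta$ would both be feasible, and hence both cheapest. One of them is lexicographically smaller than $\xi$, a contradiction.

Some optimal schedule therefore consists of a walk of length at most $\nu^2+\nu\Theta\Lambda$ with at most $\tau+1$ repeated cycles attached. Tabulate the cheapest walk of each length up to this bound, for all endpoints and outputs. Then enumerate the attachment vertices, the final vertex, and the lengths and outputs of the cycles and of the at most $\tau+2$ connecting walks. For fixed $\tau$ there are polynomially many choices. For each, the best repetition counts solve an integer linear program with at most $\tau+1$ variables. Integer programs with a fixed number of variables are solvable in polynomial time [16]. ∎
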